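\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\eps{\varepsilon}
\def\Zf{\mathbb Z_4}

\newtheorem{firstthm}{Proposition}
\newtheorem{thm}[firstthm]{Theorem}
\newtheorem{prop}[firstthm]{Proposition}
\newtheorem{lemma}[firstthm]{Lemma}
\newtheorem{defin}[firstthm]{Definition}
\newtheorem{conj}[firstthm]{Conjecture}
\newtheorem{fact}[firstthm]{Fact}

\begin{document}
\title[Spanning trees in oriented graphs]{Spanning trees in oriented graphs: the semidegree threshold up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ara\'ujo, Santos and Stein~\cite{ass} proved that an oriented graph on $n$ vertices with minimum semidegree $(3/8+o(1))n$ contains every spanning oriented tree of bounded degree, and raised the problem of finding the exact threshold. We determine it up to an additive constant: for every $\Delta$ there is a $K$ such that, for large $n$, minimum semidegree $3n/8+K$ forces every spanning oriented tree of maximum degree at most $\Delta$. So the logarithmic term which is needed for undirected graphs does not appear here. We also show that $K$ has to grow at least linearly with $\Delta$. In particular, the threshold for trees differs from that for arbitrarily oriented Hamilton cycles.
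\end{abstract}

\maketitle

\section{Introduction}
Which degree conditions force a graph to contain all spanning trees of bounded degree? Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss} showed that, for graphs on $n$ vertices, minimum degree $(1/2+o(1))n$ is enough. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi~\cite{clns} then found the order of the error term: $n/2+O(\log n)$ suffices, and the logarithm is necessary. Asymptotic analogues for digraphs are due to Mycroft and Naia~\cite{mn} and to Kathapurkar and Montgomery~\cite{km}.

For \emph{oriented graphs}, that is, digraphs without loops or $2$-cycles, the relevant constant is $3/8$. The \emph{minimum semidegree} $\delta^0(G)$ is the smallest of all indegrees and outdegrees in $G$. H\"aggkvist~\cite{hag} constructed non-Hamiltonian oriented graphs with minimum semidegree close to $3n/8$, and Kelly, K\"uhn and Osthus~\cite{kko1} showed that these are asymptotically extremal. The exact result is as follows.

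\begin{thm}[Keevash, K\"uhn and Osthus~\cite{kko2}]\label{ham}
If $n$ is sufficiently large, then every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge (3n-4)/8$ has a directed Hamilton cycle.
\end{thm}

Kelly~\cite{kelly} proved that minimum semidegree $(3/8+o(1))n$ forces every orientation of a Hamilton cycle, and Wang, Wang and Zhang~\cite{wwz} lowered this to the exact value $\lceil(3n-1)/8\rceil$. Recently Ara\'ujo, Santos and Stein~\cite{ass} showed that $(3/8+o(1))n$ also forces every spanning oriented tree of bounded degree. The first open problem in their paper is to determine the exact threshold for such trees.

\subsection{The threshold for trees of bounded degree}
Our main result replaces the term $o(n)$ by a constant. We write $\Delta(T)$ for the maximum degree of the tree underlying an oriented tree $T$.

\begin{thm}\label{main}
For every $\Delta\in\mathbb N$ there exist $K,n_0\in\mathbb N$ with the following property. Let $T$ be an oriented tree on $n\ge n_0$ vertices with $\Delta(T)\le\Delta$. If $G$ is an oriented graph on $n$ vertices with
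$$\delta^0(G)\ge \frac{3n}{8}+K,$$
then $G$ contains a copy of $T$.
\end{thm}

This is best possible up to the value of $K$. In view of~\cite{wwz} one might hope that $K$ could be an absolute constant. It cannot.

\begin{prop}\label{lower}
Let $\Delta\ge4$ and let $n$ be sufficiently large. There are an oriented graph $G$ and an oriented tree $T$, both on $n$ vertices, such that $\delta^0(G)\ge 3n/8+\Delta/8-3$ and $\Delta(T)\le\Delta$, but $G$ contains no copy of $T$.
\end{prop}

We do not determine the best value of $K$. Our proof gives a value which is exponential in a power of $\Delta$, and we expect Proposition~\ref{lower} to be closer to the truth.

\begin{conj}
Theorem~\ref{main} holds with $K=O(\Delta)$.
\end{conj}

A \emph{source} is a vertex of indegree zero and a \emph{sink} is a vertex of outdegree zero. For trees with few of these, the bound in Theorem~\ref{ham} already suffices.

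\begin{thm}\label{few}
For every $\Delta\in\mathbb N$ there exists $n_0\in\mathbb N$ with the following property. Let $T$ be an oriented tree on $n\ge n_0$ vertices with $\Delta(T)\le\Delta$ which has at most $n/10^5$ sources and at most $n/10^5$ sinks. Then every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge(3n-4)/8$ contains a copy of $T$.
\end{thm}

\subsection{Robust outexpanders}
Let $G$ be a digraph on $n$ vertices. For $S\subseteq V(G)$, let $RN^+_\nu(S)$ be the set of vertices with at least $\nu n$ inneighbours in $S$. Following K\"uhn, Osthus and Treglown~\cite{kot}, we call $G$ a \emph{robust $(\nu,\tau)$-outexpander} if $|RN^+_\nu(S)|\ge|S|+\nu n$ whenever $\tau n\le|S|\le(1-\tau)n$. The asymptotic result of~\cite{ass} is deduced from the next theorem. (In a hierarchy of constants, $x\ll y$ means that $x$ is sufficiently small in terms of $y$ and of all constants to the right of $y$.)

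\begin{thm}[Ara\'ujo, Santos and Stein~\cite{ass}]\label{exp}
Let $1/n\ll\nu\le\tau\ll\gamma,1/\Delta$. Every robust $(\nu,\tau)$-outexpander $G$ on $n$ vertices with $\delta^0(G)\ge\gamma n$ contains every oriented tree $T$ on $n$ vertices with $\Delta(T)\le\Delta$.
\end{thm}

The hypotheses of Theorems~\ref{main} and~\ref{few} do not imply robust outexpansion, and our task is to deal with the oriented graphs for which it fails. Theorems~\ref{ham} and~\ref{exp} are the only results that we quote.

\section{Notation and preliminaries}
\subsection{Notation}
An edge $uv$ is directed from its \emph{tail} $u$ to its \emph{head} $v$. We write $d(v)$ for the sum of the indegree and the outdegree of $v$, $e(A,B)$ for the number of edges from $A$ to $B$, and $e(A)$ for the number of edges inside $A$. Neighbours, components and distances refer to the underlying graph. An \emph{instar} is a star whose edges all point to its centre, and an \emph{outstar} is one whose edges all point away from it. We ignore rounding where it is irrelevant.

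\subsection{The lower bound}
The construction adds a few vertices to one from~\cite{kelly}.

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $p:=\lfloor\Delta/2\rfloor-2$ and $m:=\lfloor(n-2p)/4\rfloor$. Split $n$ vertices into sets $H_1,H_2$ of size $p$ and sets $V_i$, $i\in\Zf$, of size $m$ or $m+1$. Let $G$ have all edges from $V_i$ to $V_{i+1}$ for each $i$. Add a tournament on $V_0$, a tournament on $V_2$ and a bipartite tournament between $V_1$ and $V_3$, in each of which the indegree and outdegree of every vertex differ by at most one. Finally add all edges from $V_0\cup V_3$ to $H_1$, from $H_1$ to $V_1\cup V_2$, from $V_1\cup V_2$ to $H_2$, and from $H_2$ to $V_0\cup V_3$. Then
$$\delta^0(G)\ge \frac{3m}{2}-1+p\ge\frac{3n}{8}+\frac p4-\frac{17}{8}\ge\frac{3n}8+\frac\Delta8-3.$$

Every vertex of $T$ will be a source or a sink. Start with a sink $c$, the root, which has $\Delta$ inneighbours. Give each of these $\Delta-1$ further outneighbours, and give each of those $\Delta-1$ further inneighbours. This produces $q:=\Delta(\Delta-1)^2$ sources at distance three from $c$. Grow a branch from each of them, one vertex at a time: give the current source new outneighbours until it has degree $\Delta$, then attach a new source to the last of these, and repeat. Stop when $T$ has $n$ vertices and the sizes of the $q$ branches differ by at most one. All but $O(1)$ sources have degree $\Delta$, so $T$ has $(1-1/\Delta)n-O(1)$ sinks. Here $O(1)$ depends on $\Delta$ only.

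Suppose that $T\subseteq G$. Colour $V_0\cup V_1\cup H_1$ red and the other vertices blue. Every vertex outside $H:=H_1\cup H_2$ has a monochromatic outneighbourhood. So a sink of $T$ has the colour of $c$ unless it is a descendant of a source lying in $H$. At most $p$ inneighbours of $c$ lie in $H$, and each has $n/\Delta+O(1)$ descendants. Any other source has at most $n/q+O(1)$ descendants. Hence the number of sinks with the colour of $c$ is at least
$$\Big(1-\frac{p+1}{\Delta}-\frac{2p}{q}\Big)n-O(1)\ge\Big(\frac12+\frac1{2\Delta}\Big)n-O(1).$$
But each colour is used on only $n/2+O(1)$ vertices, a contradiction.
\end{proof}

\section{Outline of the proof of Theorem~\ref{main}}
\subsection{Proof overview}
We build on the method by which Knox and Treglown~\cite{kt} embedded bipartite graphs of small bandwidth into robust expanders. They find in the host graph a blown-up cycle with a chord, and wind the guest graph around the cycle. Short stretches of the guest graph are set aside, either to randomise the position at which the next long stretch begins or to steer towards the chord. Crossing the chord corrects an imbalance which cannot be corrected on the cycle. A Mobility lemma then makes the class sizes agree exactly. Random allocations of trees to a cycle go back to K\"uhn, Mycroft and Osthus~\cite{kmo}.

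We apply this scheme to oriented graphs which are \emph{not} robust outexpanders. The Lemma for $G$ (Lemma~\ref{LG}) provides the cycle and the chords. The Lemma for $T$ (Lemma~\ref{LT}) distributes $T$ almost evenly around the cycle. The Mobility lemma (Lemma~\ref{mob}) makes the distribution exact, and Lemma~\ref{embed} turns it into an embedding. Trees with few sources and sinks are too rigid for the Mobility lemma, and are treated directly in Lemma~\ref{rigid}.

\subsection{Techniques for the Lemma for $G$}
A count as in~\cite{kko1,kko2} shows that $G$ contains an almost complete blow-up of a directed $4$-cycle $V_0V_1V_2V_3$. It also has many edges inside $V_0$, inside $V_2$, and in both directions between $V_1$ and $V_3$. All other edges are called chords. The term $K$ in the degree condition is used only to find a large, but bounded, matching of chords.

\subsection{Techniques for the Lemma for $T$}
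The chord in~\cite{kt} is a dense regular pair, so an entire cross-section of the guest graph can pass through it. Our chords are finitely many disjoint edges, and only a single path of $T$ can be steered through each. We show that a path of length nine can be steered from any class to any other. This gives control over the subtree below the end of the path, but not over the subtrees which branch off it. We therefore repeat the step inside those subtrees. The uncontrolled proportion of $T$ decreases geometrically, so a bounded number of paths is enough.

The chords are needed once more in the Mobility lemma, to remove a divisibility obstruction. If $T$ has a single source, all its nonzero outdegrees equal $d$, and no chord is used, then the number of vertices of $T$ in $V_0\cup V_1$ is $0$ or $1$ modulo $d$.

\section{Frames and assignments}
\subsection{Definitions}
Call a pair $(i,j)\in\Zf^2$ \emph{forward} if $j=i+1$, \emph{lateral} if $j=-i$, and \emph{crossing} otherwise. Define permutations of $\Zf$ by
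$$\iota(i):=-1-i\qquad\text{and}\qquad\omega(i):=1-i.$$
Thus $\iota$ swaps $0$ with $3$ and $1$ with $2$, while $\omega$ swaps $0$ with $1$ and $2$ with $3$. The following is immediate.

\begin{fact}\label{z4}\
\begin{itemize}
\item[\rm(i)] The pair $(i,j)$ is not crossing if and only if both or neither of $i\in\{0,3\}$ and $j\in\{0,1\}$ hold. In particular, for all $a,b\in\Zf$ there is a unique $i$ such that neither $(a,i)$ nor $(i,b)$ is crossing.
\item[\rm(ii)] The maps $\iota$ and $\omega$ commute, and $\{i,\iota(i),\omega(i),\iota\omega(i)\}=\Zf$ for all $i$.
\item[\rm(iii)] If $(i,j)$ is forward, then $(\iota(i),j)$ and $(i,\omega(j))$ are lateral and $(\omega(i),\iota(j))$ is forward.
\end{itemize}
\end{fact}

Let $G$ be an oriented graph on $n$ vertices with a vertex partition $(V_i)_{i\in\Zf}$. An edge from $V_i$ to $V_j$ is a \emph{chord} if $(i,j)$ is crossing. A vertex of $V_i$ is \emph{flexible} if it has at least $n/10$ inneighbours and at least $n/10$ outneighbours in $V_{-i}$.

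\begin{defin}
An \emph{$(\eta,k)$-frame} of $G$ consists of a vertex partition $(V_i)_{i\in\Zf}$, a set $Z\subseteq V(G)$, maps $a,b:V(G)\to\Zf$ and a matching $M$ of $k$ chords, such that the following hold.
\begin{itemize}
\item[$(\alpha_1)$] $|Z|\le\eta n$, and $\big||V_i|-n/4\big|\le\eta n$ for all $i$.
\item[$(\alpha_2)$] Every $v\in V_i$ has at least $n/12$ inneighbours in $V_{a(v)}$ and at least $n/12$ outneighbours in $V_{b(v)}$. Neither $(a(v),i)$ nor $(i,b(v))$ is crossing.
\item[$(\alpha_3)$] If $v\in V_i\setminus Z$, then $a(v)=i-1$ and $b(v)=i+1$. Moreover, $v$ receives edges from all but at most $\eta n$ vertices of $V_{i-1}$, and sends edges to all but at most $\eta n$ vertices of $V_{i+1}$.
\item[$(\alpha_4)$] Every vertex outside $Z\cup V_1$ is flexible.
\item[$(\alpha_5)$] The quadruple $(a(x),b(x),a(y),b(y))$ is the same for all $xy\in M$.
\item[$(\alpha_6)$] Either no edge of $M$ meets $Z$, or every vertex outside $Z$ is flexible.
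\end{itemize}
\end{defin}

Fix a frame, and let $T$ be an oriented tree. The next definition describes a plan for embedding~$T$.

\begin{defin}
An \emph{assignment} of $T$ consists of a map $f:V(T)\to\Zf$, a set $X\subseteq V(T)$ and an injection $\phi:X\to V(G)$ with $\phi(w)\in V_{f(w)}$ for all $w\in X$. We call $f(w)$ the \emph{class} of $w$, and say that $w\in X$ is \emph{pinned} to $\phi(w)$. We require the following.
\begin{itemize}
\item[$(\beta_1)$] The map $\phi$ embeds $T[X]$ into $G$. If $w$ is pinned, then its unpinned inneighbours have class $a(\phi(w))$ and its unpinned outneighbours have class $b(\phi(w))$. No unpinned vertex has two pinned neighbours.
\item[$(\beta_2)$] For every edge $uv$ of $T-X$ the pair $(f(u),f(v))$ is forward or lateral. We call $uv$ \emph{forward} or \emph{lateral} accordingly, and write $F$ for the forest formed by the lateral edges and their ends.
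\item[$(\beta_3)$] Each component $C$ of $F$ satisfies at least one of the following.
\begin{itemize}
\item[\rm(a)] No vertex of $C$ has a pinned neighbour. Moreover, $C$ is an instar or an outstar, or all its vertices have class $0$, or all have class $2$.
\item[\rm(b)] At most one vertex of $C$ has a pinned neighbour, and all vertices of $G-Z$ are flexible.
\end{itemize}
\end{itemize}
The assignment is \emph{complete} if $Z\subseteq\phi(X)$, $|X|\le10\eta n$, $|V(F)|\le n/30$ and $|f^{-1}(i)|=|V_i|$ for all~$i$.
\end{defin}

\subsection{From assignments to embeddings}
The second half of the next proof is the switching argument of Sauer and Spencer~\cite{ss}.

\begin{lemma}\label{embed}
Let $1/n\ll\eta\ll1/\Delta$ and $k\ge0$. Suppose that $G$ is an oriented graph on $n$ vertices with an $(\eta,k)$-frame. If an oriented tree $T$ with $\Delta(T)\le\Delta$ has a complete assignment, then $G$ contains a copy of $T$.
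\end{lemma}

\begin{proof}
We extend $\phi$ so that every $w$ is mapped into $V_{f(w)}$. Since $Z\subseteq\phi(X)$, all new images lie outside $Z$.

By $(\alpha_1)$ and $(\alpha_4)$ we have $e(V_3,V_1)\ge(1/4-2\eta)n^2/10$. Hence at least $n/25$ vertices of $V_1$ have $n/20$ or more inneighbours in $V_3$. The same is true for outneighbours.

Let $W$ consist of $V(F)$ and of all unpinned vertices with a pinned neighbour. We embed $W$ first, one component of $F$ at a time, treating the vertices of $W\setminus V(F)$ as one-vertex components. The first vertex of a component, and a set of candidates for its image, are chosen as follows.
\begin{itemize}
\item If some vertex has a pinned neighbour, start with it. By $(\beta_1)$ and $(\alpha_2)$, at least $n/12$ vertices of the right class are correctly joined to the image of this neighbour.
\item Otherwise, if the component is an instar or an outstar, start with its centre. If this has class $1$, the candidates are the $n/25$ vertices found above for the relevant direction. If not, the whole class is allowed.
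\item In the remaining cases start anywhere, and allow the whole class.
\end{itemize}
Continue so that each further vertex is joined by a lateral edge to exactly one earlier vertex. By $(\beta_3)$, the image of the earlier vertex is flexible or is a specially chosen centre. So there are at least $n/20$ candidates which respect the lateral edge. At each step we discard the vertices already used, and those which would violate a forward edge to an embedded vertex. By $(\alpha_3)$ this excludes at most $|X|+|W|+\Delta\eta n<n/25$ candidates. Thus we can embed $T[X\cup W]$.

Call the remaining vertices of $T$ \emph{free}. Each class has at least $n/5$ free vertices, and all edges at free vertices are forward. Among all class-preserving extensions of $\phi$ to a bijection $V(T)\to V(G)$, choose one with the fewest edges of $T$ that are not mapped to edges of $G$. Suppose there is such an edge, and let $w$ be a free end of it. Consider the other free vertices $w'$ in the class of $w$; none of them is adjacent to $w$. By $(\alpha_3)$, for at most $\Delta\eta n$ of them $\phi(w')$ is not correctly joined to the image of some neighbour of $w$. For at most $2\Delta\eta n$ of them $\phi(w)$ is not correctly joined to the image of some neighbour of $w'$. For any other $w'$, exchanging $\phi(w)$ and $\phi(w')$ gives a better bijection, a contradiction.
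\end{proof}

\section{The Mobility lemma}
Suppose that we are given an $(\eta,k)$-frame, an oriented tree $T$ on $n$ vertices with $\Delta(T)\le\Delta$, and sets $W_1,W_2,W_3\subseteq V(T)$. We call an assignment \emph{$\eps$-fair for $W_1,W_2,W_3$} if
\begin{itemize}
\item[$(\gamma_1)$] $\phi(X)$ consists of the ends of at most $k-\Delta$ edges of $M$, and $F$ has at most $2k$ edges;
\item[$(\gamma_2)$] $\big||W_j\cap f^{-1}(i)|-|W_j|/4\big|\le\eps n$ for all $i$ and $j$.
\end{itemize}

\begin{lemma}[Mobility lemma]\label{mob}
Let $1/n\ll\eta\ll1/k\ll\eps\ll1/\Delta\le1/3$. Suppose that $G$ is an oriented graph on $n$ vertices with an $(\eta,k)$-frame. Let $T$ be an oriented tree on $n$ vertices with $\Delta(T)\le\Delta$ and at least $n/10^5$ sinks. Then there are sets $W_1,W_2,W_3\subseteq V(T)$ such that, if $T$ has an assignment which is $\eps$-fair for them, then $T$ has a complete assignment.
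\end{lemma}

\begin{proof}
Choose $\xi$ with $\eps\ll\xi\ll1/\Delta$. If $T$ has at least $\sqrt\xi n$ sources, call its sources \emph{sites}. Otherwise, a \emph{site} is a sink $z$ such that every vertex within distance four of $z$ has indegree one. In an oriented tree there are fewer vertices of indegree at least two than there are sources. So in the second case there are at least $n/10^5-2\Delta^5\sqrt\xi n\ge\sqrt\xi n$ sites as well.

Let $W_1:=V(T)$. Greedily choose a set $W_2$ of $\xi n$ sinks and a disjoint set $W_3$ of $\xi n$ sites, so that any two vertices of $W_2\cup W_3$ are at distance at least ten.

Take an $\eps$-fair assignment. Discard those vertices of $W_2\cup W_3$ which lie within distance six of $X\cup V(F)$. By $(\gamma_1)$ and $(\gamma_2)$, each class still contains at least $\xi n/5$ vertices of each of $W_2$ and $W_3$. We will modify the assignment near some of these vertices, using each at most once. Every modification involves only vertices and edges within distance four of the chosen vertex. So the modifications do not interfere with each other, and all edges involved are initially forward. Put
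$$D:=|f^{-1}(\{0,1\})|-|V_0\cup V_1|.$$
At the start $|D|\le2(\eps+\eta)n$.

\medskip\noindent
{\bf Step 1: making $D$ zero.}
Suppose first that the sites are sources. Apply $\iota$ to the class of a vertex of $W_3$. By Fact~\ref{z4}(iii) its edges become a lateral outstar. This decreases $D$ by one if the old class was $0$, and increases $D$ by one if it was $3$. After $|D|$ such changes we have $D=0$.

Now suppose that the sites are sinks. Each site $z$ is then a leaf; let $u$ denote its inneighbour. We use two kinds of modification.

A \emph{coarse move} at $z$ applies $\omega$ to the class of $u$, and $\iota$ to the class of every outneighbour of $u$. By Fact~\ref{z4}(iii) the edges leaving $u$ stay forward. The edge entering $u$ and the edges leaving the outneighbours of $u$ become lateral. No other edge is affected, since all these vertices have indegree one. The new components of $F$ are outstars, so $(\beta_3)$(a) holds for them. The value of $D$ changes by the outdegree of $u$, which lies between $1$ and $\Delta$. It decreases if the old class of $z$ was in $\{0,1\}$ and increases otherwise.

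The second kind needs preparation. By $(\gamma_1)$ there are $\Delta$ unused chords in $M$. For each such chord $xy$ choose a vertex $z\in W_3$ of class $a(x)+2$. The inneighbour of $u$ then has class $a(x)$. Pin $u$ to $x$, giving it the class of $x$, and give all outneighbours of $u$ class $b(x)$. By Fact~\ref{z4}(ii), the latter change applies one of $\mathrm{id},\iota,\omega,\iota\omega$ to their class. If it is $\omega$ or $\iota\omega$, then also apply $\iota$ to the class of each of their outneighbours. By Fact~\ref{z4}(iii), every edge without a pinned end is still forward or lateral. If $x\notin Z$, then $b(x)=a(x)+2$ and no lateral edge is created. If $x\in Z$, then all vertices outside $Z$ are flexible by $(\alpha_6)$. Each new component of $F$ contains at most one neighbour of $u$, so it satisfies $(\beta_3)$(b).

A \emph{fine move} at this prepared site pins $z$ to $y$. This preserves $(\beta_1)$, as $z$ is a leaf. Suppose that $x\in V_i$ and $y\in V_j$. The class of $z$ changes from $b(x)$ to $j$. Since $(i,j)$ is crossing and $(i,b(x))$ is not, exactly one of $j$ and $b(x)$ lies in $\{0,1\}$. So $D$ changes by some $e\in\{-1,1\}$. By $(\alpha_5)$, the value of $e$ is the same at all $\Delta$ prepared sites.

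After the preparation $|D|\le3\eps n$. At most $3\eps n$ coarse moves bring $D$ into $\{0,-e,\dots,-\Delta e\}$, since no such move can jump over this set. Then $|D|$ fine moves give $D=0$.

\medskip\noindent
{\bf Step 2: covering $Z$.}
For each $v\in Z$ to which nothing has been pinned, choose a sink in $W_2$ of class $a(v)+1$ and pin it to $v$. Its neighbours are inneighbours of class $a(v)$, so $(\beta_1)$ holds. By $(\alpha_2)$ its new class is $a(v)+1$ or $-a(v)=\omega(a(v)+1)$. Hence $D$ does not change.

\medskip\noindent
{\bf Step 3: correcting the class sizes.}
At this point $\big||f^{-1}(i)|-|V_i|\big|\le10\Delta\eps n$ for all $i$. Applying $\omega$ to the class of a sink in $W_2$ turns its edges into a lateral instar. In this way we can move single vertices in either direction between the classes $0$ and $1$, and between the classes $2$ and $3$. As $D=0$ and $\eps\ll\xi$, we can achieve $|f^{-1}(i)|=|V_i|$ for all $i$.

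In the end $|X|\le2k+\eta n$ and $|V(F)|=O(\Delta^2\eps n)$. So the assignment is complete.
\end{proof}

\section{The Lemma for $G$}

\begin{lemma}[Lemma for $G$]\label{LG}
Let $k\ge0$ be an integer and let $1/n\ll\nu\ll\tau\ll\eta\ll1/(k+1)$. Suppose that $G$ is an oriented graph on $n$ vertices with $\delta^0(G)\ge(3n-4)/8+256k$ which is not a robust $(\nu,\tau)$-outexpander. Then $G$ has an $(\eta,k)$-frame.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Choose $S$ with $\tau n\le|S|\le(1-\tau)n$ such that $R:=RN^+_\nu(S)$ satisfies $|R|<|S|+\nu n$. Put
$$U_0:=S\cap R,\quad U_1:=R\setminus S,\quad U_2:=V(G)\setminus(S\cup R),\quad U_3:=S\setminus R,$$
and $u_i:=|U_i|/n$. Then $u_1<u_3+\nu$. Each vertex of $U_2\cup U_3$ has fewer than $\nu n$ inneighbours in $U_0\cup U_3$, so
\begin{equation}\label{sparse}
e(U_0\cup U_3,\,U_2\cup U_3)\le\nu n^2.
\end{equation}

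\noindent
{\bf Finding the $4$-cycle.}
Summing degrees over $U_3$ gives
\begin{equation}\label{u3}
2\delta^0(G)|U_3|\le|U_3|(n-|U_3|)+2\nu n^2.
\end{equation}
So $u_3$, and hence $u_1$, is at most $1/4+O(\nu)$. Summing outdegrees over $S$ gives $|R|\ge\delta^0(G)-\nu n/\tau$. The indegree of any vertex outside $R$ shows that $n-|S|\ge\delta^0(G)-\nu n$. It follows that $u_0,u_2\ge1/9$. By~\eqref{sparse} we also have
\begin{equation}\label{u02}
\delta^0(G)|U_0|\le e(U_0)+e(U_0,U_1)+\nu n^2,\qquad
\delta^0(G)|U_2|\le e(U_2)+e(U_1,U_2)+\nu n^2.
\end{equation}
Since $G$ is oriented, this yields $u_0,u_2\ge3/4-2u_1-O(\nu)$. Therefore
$$1=u_0+u_1+u_2+u_3\ge3/2-2u_1-O(\nu).$$
So $u_1\ge1/4-O(\nu)$, and altogether $u_i=1/4+O(\nu)$ for all $i$.

Now~\eqref{u02} shows that, up to $O(\nu n^2)$ missing edges, $U_0$ and $U_2$ induce tournaments and all edges from $U_0$ to $U_1$ and from $U_1$ to $U_2$ are present. Similarly, \eqref{u3} is tight up to $O(\nu n^2)$, so all but $O(\nu n^2)$ pairs with exactly one vertex in $U_3$ are adjacent. By~\eqref{sparse}, all but $O(\nu n^2)$ of the possible edges from $U_2$ to $U_3$ and from $U_3$ to $U_0$ are therefore present.

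We claim that, outside a set $Z'$ of size $O(\sqrt\nu n)$, every vertex $v\in U_i$ satisfies the following.
\begin{itemize}
\item[(i)] It receives edges from all but $\sqrt\nu n$ vertices of $U_{i-1}$, and sends edges to all but $\sqrt\nu n$ vertices of $U_{i+1}$.
\item[(ii)] If $i\ne1$, it has at least $n/9$ inneighbours and at least $n/9$ outneighbours in $U_{-i}$.
\end{itemize}
Property (i) follows by averaging. By~\eqref{sparse}, all but $\sqrt\nu n$ vertices of $U_0\cup U_3$ have at most $\sqrt\nu n$ outneighbours outside $U_0\cup U_1$. Each such vertex of $U_i$ has at least $n/8-O(\sqrt\nu n)$ outneighbours in $U_{-i}$. Likewise, for $i\in\{2,3\}$ every vertex of $U_i$ has at least $n/8-O(\nu n)$ inneighbours in $U_{-i}$. This proves (ii) for $i=3$. The average outdegree of $G[U_0]$ is at most $n/8+O(\nu n)$. By the lower bound just proved, only $O(\sqrt\nu n)$ of its vertices have outdegree above $n/8+n/100$. As $G[U_0]$ is a tournament up to $O(\nu n^2)$ edges, all but $O(\sqrt\nu n)$ of its vertices have indegree at least $n/9$. This proves (ii) for $i=0$, and the case $i=2$ is symmetric.

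\medskip\noindent
{\bf Defining the frame.}
Let $Y$ be the set of vertices in $U_1\setminus Z'$ with fewer than $n/9$ inneighbours or fewer than $n/9$ outneighbours in $U_3$. By (i), and as $3/8-1/4-1/9=1/72$, each vertex of $Y$ has at least $n/100$ neighbours in $U_1\setminus Z'$. Put $Z:=Z'$ if $|Y|\ge256k$, and $Z:=Z'\cup Y$ otherwise.

Put each $v\in U_i\setminus Z$ into $V_i$, with $a(v):=i-1$ and $b(v):=i+1$. For $v\in Z$, choose $a(v)$ and $b(v)$ so that $v$ has at least $n/12$ inneighbours in $U_{a(v)}\setminus Z$ and at least $n/12$ outneighbours in $U_{b(v)}\setminus Z$. This is possible because $3/32>1/12$. Put $v$ into the class given by Fact~\ref{z4}(i). Then $(\alpha_1)$--$(\alpha_4)$ hold.

It remains to find a matching of $256k$ chords satisfying $(\alpha_6)$, since $k$ of them will then satisfy $(\alpha_5)$. If $|Y|\ge256k$, we greedily find $256k$ disjoint edges inside $V_1\setminus Z$, and these are chords. Otherwise all vertices outside $Z$ are flexible, and $k\ge1$. Let $M_0$ be a maximal matching of chords, and suppose that $|M_0|<256k$. Put $V_i':=V_i\setminus V(M_0)$ and choose $w_i\in V_i'$. The pairs $(0,2)$, $(2,0)$, $(1,1)$ and $(3,3)$ are crossing. So $w_0,w_1,w_2,w_3$ have no neighbours in $V_2',V_1',V_0',V_3'$ respectively. Hence
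$$3n-4+2048k\le8\delta^0(G)\le\sum_{i}d(w_i)\le4n-(n-2|M_0|)<3n+512k,$$
a contradiction.
\end{proof}

\section{The Lemma for $T$}
\subsection{Steering a path}
Let $T$ be an oriented tree. Fix a \emph{level function} $\lambda:V(T)\to\mathbb Z$, so that $\lambda(v)=\lambda(u)+1$ for every edge $uv$. The \emph{level} of an edge is the level of its tail. If $w$ has class $f(w)$, its \emph{phase} is $f(w)-\lambda(w)\in\Zf$. Thus choosing a class for $w$ is the same as choosing a phase.

Put $\pi_l:=\iota$ for even $l$ and $\pi_l:=\omega$ for odd $l$, so that $\pi_l(r)=-r-1-2l$. The classes at the ends of an edge of level $l$ form a forward pair precisely when the two phases are equal. They form a lateral pair precisely when the two phases are swapped by $\pi_l$.

\begin{lemma}\label{steer}
Suppose that we are given a frame and a chord $xy\in M$. Let $w_0w_1\dots w_9$ be an arbitrarily oriented path in $T$, and let $r,r'\in\Zf$. Then this path has an assignment with the following properties.
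\begin{itemize}
\item[\rm(i)] The vertex $w_0$ has phase $r$ and $w_9$ has phase $r'$.
\item[\rm(ii)] The pinned vertices, if any, are $w_4,w_5$ or $w_5,w_6$, and they are pinned to the ends of $xy$.
\item[\rm(iii)] There are at most two lateral edges. They are disjoint, and contain neither $w_0$ nor a neighbour of a pinned vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_s$ be the edge between $w_{s-1}$ and $w_s$. Suppose first that levels of both parities occur among $e_2,\dots,e_9$. Then two disjoint edges among them have levels of different parity. We may apply $\iota$ to the phase across one of these and $\omega$ across the other, keeping it constant elsewhere. By Fact~\ref{z4}(ii), doing neither, one or both takes $r$ to $r'$.

Otherwise the directions of $e_2,\dots,e_9$ alternate, and these edges all have the same level $l$. Write $p\sim p'$ if $p'\in\{p,\pi_l(p)\}$. This equivalence relation has two classes. If $r\sim r'$, we change the phase across $e_2$ if necessary. So assume that $r\not\sim r'$.

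Let $x\in V_i$ and $y\in V_j$, and put $p:=b(x)-l-1$ and $p':=a(y)-l$. By $(\alpha_2)$ we have $p\sim i-l$ and $p'\sim j-l-1$. Since $(i,j)$ is crossing, $p\not\sim p'$. If we pin the tail of $e_5$ or $e_6$ to $x$ and its head to $y$, then $(\beta_1)$ requires the other neighbour of the tail to have phase $p$, and the other neighbour of the head to have phase $p'$.

Suppose that $r\sim p$, and hence $r'\sim p'$. Pin whichever of $e_5,e_6$ has its tail closer to $w_0$. Give $w_0$ and $w_1$ phase $r$, and the vertices between $w_1$ and the pinned edge phase $p$. Give the vertices between the pinned edge and $w_9$ phase $p'$, and give $w_9$ phase $r'$. Only $e_2$ and $e_9$ can be lateral, so (i)--(iii) hold. If $r\sim p'$, use the other of $e_5,e_6$ and exchange the roles of $p$ and $p'$.
\end{proof}

\subsection{Distributing a tree}
In a rooted tree, a \emph{segment} is a path $w_0w_1\dots w_9$ in which each $w_s$ with $s\ge1$ is a child of $w_{s-1}$. Its \emph{territory} consists of $w_9$ and all descendants of $w_9$. Put $N_0:=0$ and $N_h:=\Delta^9(N_{h-1}+1)$ for $h\ge1$.

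\begin{lemma}\label{segments}
Let $h\ge0$ and $\Delta\ge3$, and let $T'$ be a rooted tree with $m$ vertices and $\Delta(T')\le\Delta$. Then $T'$ has a family of at most $N_h$ disjoint segments such that the territory of each meets no other segment or territory of the family, and at most $(1-\Delta^{-9})^hm+N_h$ vertices lie in no territory.
\end{lemma}

\begin{proof}
We use induction on $h$. At most $\Delta^9$ vertices have depth less than nine, and at most $\Delta^9$ have depth exactly nine. If $h=0$, or if no vertex has depth nine, take the empty family. Otherwise consider the subtrees below the vertices of depth nine. Take the segment from the root to the largest of them, and apply the induction hypothesis to each of the others. These others have at most $(1-\Delta^{-9})m$ vertices in total. So we obtain at most $1+\Delta^9N_{h-1}$ segments, and at most $\Delta^9+(1-\Delta^{-9})^hm+\Delta^9N_{h-1}$ vertices lie in no territory.
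\end{proof}

\begin{lemma}[Lemma for $T$]\label{LT}
Let $1/n\ll\eta\ll1/k\ll\eps\ll1/\Delta\le1/3$. Suppose that $G$ is an oriented graph on $n$ vertices with an $(\eta,k)$-frame. Let $T$ be an oriented tree on $n$ vertices with $\Delta(T)\le\Delta$, and let $W_1,W_2,W_3\subseteq V(T)$. Then $T$ has an assignment which is $\eps$-fair for $W_1,W_2,W_3$.
\end{lemma}

\begin{proof}
Root $T$ arbitrarily.

\medskip\noindent
{\bf Choosing the segments.}
Repeatedly take a deepest vertex whose remaining subtree has at least $\eps^3n/(2\Delta)$ vertices, and cut this subtree off. Together with what is left at the end, this partitions $T$ into at most $3\Delta/\eps^3$ rooted subtrees, each with at most $\eps^3n$ vertices. Let $h$ be minimal with $(1-\Delta^{-9})^h\le\eps/4$, and apply Lemma~\ref{segments} to each of these subtrees. Write $T_\sigma$ for the territory of a segment $\sigma$ within its own subtree. The territories cover all but at most $\eps n/2$ vertices. There are at most $3\Delta N_h/\eps^3\le k-\Delta$ segments, so we can give each its own chord from $M$.

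\medskip\noindent
{\bf Defining the assignment.}
For each segment $\sigma$ choose $r_\sigma\in\Zf$ uniformly and independently at random. Give the root phase $0$ and work downwards. As soon as the first vertex of a segment $\sigma$ has received a phase, assign the rest of $\sigma$ by Lemma~\ref{steer}, with $r':=r_\sigma$. Every other vertex inherits the phase of its parent if the parent is unpinned. If the parent is pinned, the vertex receives the class prescribed by $(\beta_1)$.

The parent and the grandparent of a pinned vertex lie in its segment. Hence no unpinned vertex has two pinned neighbours, and pinned vertices of different segments are not adjacent. A child of a pinned vertex which lies in a different segment is the first vertex of that segment, and so lies on no lateral edge. It follows that $F$ is a matching, none of whose vertices has a pinned neighbour. So we have an assignment, and it satisfies $(\gamma_1)$.

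\medskip\noindent
{\bf Checking fairness.}
All vertices of $T_\sigma$ have phase $r_\sigma$. Fix $i$ and $j$. The random variables $Y_\sigma:=|T_\sigma\cap W_j\cap f^{-1}(i)|$ are therefore independent, and $Y_\sigma$ has mean $|T_\sigma\cap W_j|/4$. Their sum has variance at most $\sum_\sigma|T_\sigma|^2\le\eps^3n^2$. By Chebyshev's inequality, it differs from its mean by more than $\eps n/2$ with probability at most $4\eps$. So for some outcome this happens for none of the twelve pairs $(i,j)$. The vertices outside the territories contribute an error of at most $\eps n/2$, and $(\gamma_2)$ follows.
\end{proof}

\subsection{Trees with few sources and sinks}
A directed path which uses no chord visits $V_1$ and $V_3$ alternately. So if $T$ has few sinks, the difference between $|V_1|$ and $|V_3|$ may have to be made up by many chords. We take these from a Hamilton cycle.

\begin{lemma}\label{rigid}
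Let $1/n\ll\eta\ll1$ and $k\ge0$. Suppose that $G$ is an oriented graph on $n$ vertices with an $(\eta,k)$-frame and a directed Hamilton cycle. Let $T$ be an oriented tree on $n$ vertices with $t\le n/10^5$ sinks and at most $t$ sources. Then $T$ has a complete assignment.
\end{lemma}

\begin{proof}
All implied constants are absolute. Let $m:=|V_1|-|V_3|$. We use only $(\alpha_1)$ and $(\alpha_2)$, and every component of $F$ will satisfy $(\beta_3)$(a). These conditions, and the three types of pair, are unchanged if we add $2$ to all classes. So we may assume that $0\le m\le2\eta n$.

Fewer than $t$ vertices of $T$ have indegree at least two, and fewer than $t$ have outdegree at least two. So all but at most $4t$ vertices have indegree and outdegree one. These vertices induce fewer than $4t$ directed paths, which we call \emph{runs}.

\medskip\noindent
{\bf Choosing chords.}
The Hamilton cycle has $|V_0|+|V_1|$ edges with head in $V_0\cup V_1$, and $|V_0|+|V_3|$ edges with tail in $V_0\cup V_3$. So we can choose $m$ of its edges which go from $V_1\cup V_2$ to $V_0\cup V_1$. They form disjoint directed paths. Let $\ell:=\lceil n/(10^5t)\rceil$, and delete every $\ell$th edge of each of these paths. This removes at most $m/\ell\le t$ edges. Add each vertex of $Z$ which is not yet covered as a one-vertex path. We obtain a family $\mathcal P$ of disjoint directed paths covering $Z$, each with at most $\ell$ vertices. In total they have at most $5\eta n$ vertices and $m'$ edges, where $0\le m-m'\le t$. Give $m-m'$ sinks of $T$ class $1$.

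\medskip\noindent
{\bf Choosing words.}
We describe the assignment on the runs by \emph{words}. These are sequences of classes which begin with $1$ and end with $0$. For $P=v_1\dots v_s\in\mathcal P$ take the word
$$1,2,\dots,a(v_1),\ v_1,\dots,v_s,\ b(v_s),b(v_s)+1,\dots,0.$$
Here $v_j$ stands for a vertex pinned to $v_j$, which has the class of $v_j$. The first and last parts increase in steps of one in $\Zf$. The first has between one and four letters, and the last has between two and five.

Read this word cyclically. Its crossing consecutive pairs are exactly those given by the edges of $P$, and each goes from $\{1,2\}$ to $\{0,1\}$. By Fact~\ref{z4}(i), the number of letters in $\{0,1\}$ therefore exceeds the number in $\{0,3\}$ by $s-1$. In other words, class $1$ occurs $s-1$ more times than class $3$.

For $i\in\{1,2,3\}$, let $n_i$ be the number of further vertices of class $i$ that we need, after allowing for these words and the chosen sinks. Then $n_i=n/4+O(\eta n)$ and $n_1=n_3$. Add $\lfloor n/200\rfloor$ copies of the word $1231230$. Add $|n_2-n_1|$ copies of $12230$ if $n_2>n_1$, and of $130$ otherwise. Finally add $n_1-2\lfloor n/200\rfloor-|n_2-n_1|$ copies of $1230$. The classes $1$, $2$ and $3$ now occur exactly as often as required. The total length of all words is $n-n/200+O(\eta n)$, and each has length at most $\ell+9$.

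\medskip\noindent
{\bf Placing the words.}
Place the words one at a time, each on the first unused vertices of some run. If a word did not fit anywhere, the number of vertices of $T$ not covered by words would be at most $4t+4t(\ell+9)<n/1000$. This is impossible, so all words can be placed. Give class $0$ to every vertex which has no class yet. Then $|f^{-1}(i)|=|V_i|$ for all $i$.

Each word is preceded by a vertex of class $0$, and every inneighbour of a sink has class $0$. So $(\beta_1)$ and $(\beta_2)$ hold. Each of the words $1231230$, $12230$ and $130$ contains one lateral edge, which is a component of $F$. All other lateral edges join two vertices of class $0$. Each of their ends lies in no word, or is the last vertex of its run to lie in a word. So no vertex of $F$ has a pinned neighbour, and $(\beta_3)$(a) holds. Finally $|V(F)|\le n/100+n/200+4t+O(\eta n)\le n/30$. Thus the assignment is complete.
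\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\Delta\ge3$. Choose constants
$$1/n_0\ll\nu\ll\tau\ll\eta\ll1/k\ll\eps\ll1/\Delta$$
with $k\in\mathbb N$, and put $K:=256k$. By reversing all edges of $G$ and $T$ if necessary, we may assume that $T$ has at least as many sinks as sources.

If $G$ is a robust $(\nu,\tau)$-outexpander, then it contains $T$ by Theorem~\ref{exp}. Otherwise $G$ has an $(\eta,k)$-frame by Lemma~\ref{LG}. By Lemma~\ref{embed} it is enough to find a complete assignment of $T$. If $T$ has at most $n/10^5$ sinks, one is given by Theorem~\ref{ham} and Lemma~\ref{rigid}. If not, let $W_1,W_2,W_3$ be the sets given by Lemma~\ref{mob}. Lemma~\ref{LT} provides an assignment which is $\eps$-fair for them, and so $T$ has a complete assignment by Lemma~\ref{mob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
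Choose $1/n_0\ll\nu\ll\tau\ll\eta\ll1/\Delta$. As above, we may assume that $T$ has at least as many sinks as sources, and that $G$ is not a robust $(\nu,\tau)$-outexpander. Then $G$ has an $(\eta,0)$-frame by Lemma~\ref{LG}, and a directed Hamilton cycle by Theorem~\ref{ham}. Lemmas~\ref{rigid} and~\ref{embed} now give a copy of $T$ in $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ass} P. Ara\'ujo, G. Santos and M. Stein, Semidegree threshold for spanning trees in oriented graphs, arXiv:2603.10951.
\bibitem{clns} B. Csaba, I. Levitt, J. Nagy-Gy\"orgy and E. Szemer\'edi, Tight bounds for embedding bounded degree trees, in \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud.~{\bf 20} (2010), 95--137.
\bibitem{hag} R. H\"aggkvist, Hamilton cycles in oriented graphs, \emph{Combin. Probab. Comput.}~{\bf 2} (1993), 25--32.
\bibitem{km} A. Kathapurkar and R. Montgomery, Spanning trees in dense directed graphs, \emph{J. Combin. Theory B}~{\bf 156} (2022), 223--249.
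\bibitem{kko2} P. Keevash, D. K\"uhn and D. Osthus, An exact minimum degree condition for Hamilton cycles in oriented graphs, \emph{J. London Math. Soc.}~{\bf 79} (2009), 144--166.
\bibitem{kelly} L. Kelly, Arbitrary orientations of Hamilton cycles in oriented graphs, \emph{Electron. J. Combin.}~{\bf 18} (2011), \#P186.
\bibitem{kko1} L. Kelly, D. K\"uhn and D. Osthus, A Dirac-type result on Hamilton cycles in oriented graphs, \emph{Combin. Probab. Comput.}~{\bf 17} (2008), 689--709.
\bibitem{kt} F. Knox and A. Treglown, Embedding spanning bipartite graphs of small bandwidth, \emph{Combin. Probab. Comput.}~{\bf 22} (2013), 71--96.
\bibitem{kss} J. Koml\'os, G.N. S\'ark\"ozy and E. Szemer\'edi, Proof of a packing conjecture of Bollob\'as, \emph{Combin. Probab. Comput.}~{\bf 4} (1995), 241--255.
\bibitem{kmo} D. K\"uhn, R. Mycroft and D. Osthus, An approximate version of Sumner's universal tournament conjecture, \emph{J. Combin. Theory B}~{\bf 101} (2011), 415--447.
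\bibitem{kot} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory B}~{\bf 100} (2010), 367--380.
\bibitem{mn} R. Mycroft and T. Naia, Trees and tree-like structures in dense digraphs, arXiv:2012.09201.
\bibitem{ss} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory B}~{\bf 25} (1978), 295--302.
\bibitem{wwz} G. Wang, Y. Wang and Z. Zhang, Arbitrary orientations of cycles in oriented graphs, preprint, 2025.
\end{thebibliography}
\end{document}
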